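\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{op}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Fdim}{dim_F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\muG}{\widehat{\mu_{\G}}}

\title[Optimal Fourier decay on fractional Brownian graphs]{Optimal Fourier decay on the graph of fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

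\begin{document}

\begin{abstract}
Let $B:\R^N\to\R^d$ be a fractional Brownian motion with any Hurst index $H\in(0,1)$. We prove that the graph of $B$ over a Borel set $E$ almost surely has the same Fourier dimension as $E$. This extends the theorems of Lai--Lee and Lee--Tindel, where $N=d=1$ and $E=[0,1]$, and solves a problem of Fraser and Sahlsten on lifts of fractal measures. We also show that the best Fourier decay available on the full graph is exactly $|z|^{-N/2}\sqrt{\log|z|}$. Lifts of regular densities decay at this rate, with a constant that we compute, and almost surely no probability measure on the graph decays faster. The proofs use a Khintchine-type inequality for integrals of $e^{iB}$ and a random Riesz product.
\end{abstract}

\maketitle

\section{Introduction}

Graphs of Gaussian processes are among the oldest examples of random fractals. Taylor \cite{Tay} found the Hausdorff dimension of the Brownian graph in 1953, and Adler \cite{Adl} treated a large class of Gaussian fields. In this paper $N,d\ge1$ and $H\in(0,1)$ are arbitrary, and $B=(B_1,\dots,B_d)$ is a \emph{fractional Brownian motion} (fBm) from $\R^N$ to $\R^d$. That is, the $B_i$ are independent continuous centered Gaussian fields with
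\[
B_i(0)=0,\qquad \E|B_i(t)-B_i(s)|^2=|t-s|^{2H}.
\]
The \emph{graph} of $B$ over $E\subset\R^N$ is $\G(E)=\{(t,B(t)):t\in E\}$. The \emph{lift} $\mu_\G$ of a measure $\mu$ on $\R^N$ is its image under $t\mapsto(t,B(t))$.

We use the normalization $\widehat\mu(\xi)=\int e^{-i\xi\cdot x}\,d\mu(x)$, so that
\[
\muG(z)=\int e^{-i(\xi\cdot t+\eta\cdot B(t))}\,d\mu(t),\qquad z=(\xi,\eta)\in\R^N\times\R^d .
\]
The \emph{Fourier dimension} $\Fdim A$ of a nonempty Borel set $A\subset\R^n$ is the supremum of those $\beta\in[0,n]$ for which some probability measure $\mu$ with $\mu(A)=1$ satisfies $|\widehat\mu(\xi)|\lesssim|\xi|^{-\beta/2}$. Here $\lesssim$ denotes an inequality up to a constant factor. The Fourier dimension never exceeds the Hausdorff dimension, and $A$ is a \emph{Salem set} when the two agree; see \cite{Mat}.

Kahane \cite{Kah} proved that images of compact sets under fBm are Salem sets, and asked about graphs (see \cite{SX}). Fraser, Orponen and Sahlsten \cite{FOS} showed that a graph over $[0,1]$ has Fourier dimension at most $1$, and conjectured that equality holds for fBm. For $N=d=1$ and $E=[0,1]$, the conjecture was proved in three stages. Fraser and Sahlsten \cite{FS} treated $H=1/2$ by It\^o calculus. Lai and Lee \cite{LL} treated $H>1/2$ by repeated integration by parts on simplices, and Lee and Tindel \cite{LT} extended that method to $H<1/2$. More recently, Fraser and de Orellana \cite{FdO} used the product structure of the additive Brownian sheet to compute the Fourier spectrum of the natural measure on its graph.

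All of these works concern the lift of Lebesgue measure. Fraser and Sahlsten \cite[Section 1.4]{FS} asked which other measures keep their exponent of Fourier decay when lifted to the Brownian graph. The exact rate of decay is a second issue. For Brownian motion, \cite{FS} gives the upper bound $|z|^{-1/2}\sqrt{\log|z|}$. For $H\ne1/2$, the estimates of the $2q$-th moments in \cite{LL,LT} carry constants of size $C^{q^2}$, which is too large to give a logarithmic correction.

\subsection{Main results and contributions}
Our first theorem determines the Fourier dimension of the graph over every Borel set.

\begin{theorem}\label{th:dim}
For every nonempty Borel set $E\subset\R^N$,
\[
\Fdim\G(E)=\Fdim E\qquad\text{almost surely.}
\]
Moreover, let $\mu$ be a compactly supported finite measure on $\R^N$ such that $|\widehat\mu(\xi)|\lesssim|\xi|^{-s/2}$, where $0<s\le N$. Then almost surely
\begin{equation}\label{eq:polylog}
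|\muG(z)|\lesssim|z|^{-s/2}(\log|z|)^{(N+5)/2}\qquad(|z|\ge2),
\end{equation}
with a random implicit constant.
\end{theorem}

Thus the answer to the question of Fraser and Sahlsten is that \emph{every} measure keeps its exponent. The null set must depend on $E$: for $N=d=1$ the zero set of $B$ has positive Fourier dimension \cite{Muk}, while the graph over it lies in a line.

For regular densities we find the exact decay. Put
\begin{equation}\label{eq:P}
P(x)=\int_{\R^N}e^{-ix\cdot h-|h|^{2H}/2}\,dh,\qquad \Lambda=\max_{x\in\R^N}|x|^NP(x)\in(0,\infty).
\end{equation}

\begin{theorem}\label{th:rate}
Let $d\mu=\varphi\,dt$, where $\varphi\ge0$ is bounded, compactly supported, and satisfies $|\widehat\varphi(\xi)|\lesssim|\xi|^{-N/2-\delta}$ for some $\delta>0$. Then almost surely
\[
\lim_{R\to\infty}\frac{R^{N/2}}{\sqrt{\log R}}\,\sup_{|z|\ge R}|\muG(z)|=\|\varphi\|_{L^2}\sqrt{(N+Hd)\Lambda}.
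\]
\end{theorem}

The hypothesis holds for smooth bump functions and for indicator functions of balls. In particular, it covers the measure studied in \cite{FS,LL,LT}, namely $N=d=1$ and $\varphi=\mathbf 1_{[0,1]}$. If in addition $H=1/2$, then $P(x)=(x^2+\frac14)^{-1}$ and $\Lambda=1$, so the limit is $\sqrt{3/2}$. With the kernel $e^{-2\pi iz\cdot x}$, the limit in Theorem \ref{th:rate} is multiplied by $(2\pi)^{-N/2}$.

One might hope to remove the logarithm by choosing a measure adapted to the sample path. This is impossible.

\begin{theorem}\label{th:opt}
There is a constant $c_0=c_0(N,d,H)>0$ such that, almost surely, \emph{every} probability measure $\sigma$ on $\G([0,1]^N)$ satisfies
\[
\limsup_{|z|\to\infty}\frac{|z|^{N/2}}{\sqrt{\log|z|}}\,|\widehat\sigma(z)|\ge c_0 .
\]
\end{theorem}

So $|z|^{-N/2}\sqrt{\log|z|}$ is the optimal rate for the graph as a set, and the supremum defining its Fourier dimension is not attained. To our knowledge, the constant in Theorem \ref{th:rate} and the whole of Theorem \ref{th:opt} are new even for linear Brownian motion.

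\subsection{Overview and novelty of the proof}
As in Kahane's work, almost sure upper bounds come from high moments. We do not expand these moments. Instead, we compare them all with the second moment. Below, $\|\cdot\|_p$ denotes the norm in $L^p(\PP)$.

\begin{theorem}\label{th:mom}
Let $d=1$. There is $C=C(N,H)$ such that for every finite complex measure $\nu$ on $\R^N$ and every $p\ge2$,
\[
\Big\|\int e^{iB(t)}\,d\nu(t)\Big\|_p\le C\,p^{2+N/2}\,\Big\|\int e^{iB(t)}\,d\nu(t)\Big\|_2 .
\]
\end{theorem}

Since $\nu$ is arbitrary, it can absorb both the oscillating factor $e^{-i\xi\cdot t}$ and the scaling by $\eta$. Horizontal and vertical frequencies therefore need no separate treatment.

In Section \ref{sec:pre}, we split fBm into independent layers with finite range of dependence. Such wavelet-type white noise representations are standard; see, e.g., \cite{Chi}. In Section \ref{sec:mom}, we prove Theorem \ref{th:mom} by revealing the layers one at a time and measuring each martingale difference in a negative Sobolev norm. Combining a martingale in the scale variable with spatial independence is a familiar device for random measures; see \cite{SS}. Theorem \ref{th:dim} follows in Section \ref{sec:dim}.

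In Section \ref{sec:var}, we condition on the coarse layers and compute the covariances of $\muG$. The largest values of $\muG$ at scale $R$ occur where $|\xi|\approx R$ and $|\eta|\approx R^H$. There $\muG$ behaves like $R^{N+Hd}$ independent complex Gaussian variables. We make this precise in Section \ref{sec:rate} and prove Theorem \ref{th:rate}, which is an analogue of Hal\'asz's theorem \cite{Hal} on random trigonometric polynomials. The Gaussian comparison used there is taken from \cite{Cha,CCK}.

Theorem \ref{th:opt} concerns all measures at once, and we prove it by duality. In Section \ref{sec:riesz}, we adapt the classical Riesz product to build, from the sample path, a probability density on the frequencies of size $R$. Along the graph, its Fourier transform is close to $R^{-N/2}\sqrt{\log R}$ times a bounded local functional of $B$ with positive mean. In Section \ref{sec:opt}, we average over scales and integrate against $\sigma$.

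\subsection{Open problems}
We have not determined the best constant in Theorem \ref{th:opt} or the best logarithmic factor for singular measures.

\begin{op}
What is the largest admissible $c_0$ in Theorem \ref{th:opt}? Can a measure adapted to the path have a smaller constant than all the deterministic probability densities on $[0,1]^N$ in Theorem \ref{th:rate}?
\end{op}

\begin{op}
Find the optimal exponent of $p$ in Theorem \ref{th:mom}, and the optimal exponent of the logarithm in \eqref{eq:polylog}.
\end{op}

\begin{rem}
Lai and Lee \cite[Open Problem 1.4]{LL} ask whether the graph of a symmetric $\alpha$-stable process with $\alpha<1$ has Fourier dimension $1$. It does not. The vertical projection of a measure on the graph inherits its Fourier decay and is carried by the range, which has Hausdorff dimension $\alpha$ \cite{BG}. Hence the lower bound $\alpha$ of \cite[Theorem 1.2]{LL} is the true value.
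\end{rem}

\section{Preliminaries}\label{sec:pre}

Constants may depend on $N,d,H$, on the auxiliary functions fixed below, and on the measure under discussion, except in Theorem \ref{th:mom} and Lemma \ref{lem:second}, where they do not depend on the measure. The letter $c$ denotes a positive constant that may change from line to line. For the inequalities of Bernstein, Efron--Stein and Slepian, we refer to \cite{BLM}.

\subsection{A decomposition into scales}
Fix a nonzero radial function $\psi\in C_c^\infty(\R^N)$ with $\psi\ge0$, supported in the unit ball, and let $\theta=\psi*\psi$. For $t,y\in\R^N$ and $r>0$, put
\[
g_t(y,r)=r^{H-(N+1)/2}\psi\big((t-y)/r\big),\quad\text{so that}\quad\int g_tg_s\,dy=r^{2H-1}\theta\big((t-s)/r\big).
\]
Since $0\le\theta(0)-\theta(x)\lesssim\min\{1,|x|^2\}$, the integral
\[
\iint(g_{t+h}-g_t)^2\,dy\,dr=2\int_0^\infty\big(\theta(0)-\theta(h/r)\big)r^{2H-1}\,dr
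\]
converges. By scaling, it is a constant multiple of $|h|^{2H}$, and we normalize $\psi$ so that this constant is $1$. Let $W$ be a vector of $d$ independent white noises on $\R^N\times(0,\infty)$. We may then take $B(t)=W(g_t-g_0)$. For $\rho>0$, define
\[
Y_\rho(t)=W(g_t\mathbf 1_{\{r\le\rho\}}),\qquad S_\rho(t)=W\big((g_t-g_0)\mathbf 1_{\{r>\rho\}}\big).
\]
We use continuous versions. The fields $Y_\rho$ and $S_\rho$ are independent, and
\begin{equation}\label{eq:split}
B(t)=S_\rho(t)+Y_\rho(t)-Y_\rho(0).
\end{equation}

\begin{lemma}\label{lem:layers}
The following hold, where variances and covariances refer to a single coordinate.
\begin{enumerate}
\item[(i)] $Y_\rho$ is stationary, with nonnegative covariance and variance $v\rho^{2H}$, where $v=\theta(0)/(2H)$. Its restrictions to sets at mutual distance at least $2\rho$ are independent.
\item[(ii)] The function $V_\rho(h)=\Var(Y_\rho(t+h)-Y_\rho(t))$ satisfies
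\[
V_\rho(h)\gtrsim\min\{|h|,\rho\}^{2H},\qquad 0\le|h|^{2H}-V_\rho(h)\lesssim\rho^{2H-2}|h|^2 .
\]
\item[(iii)] $S_\rho$ and $Y_{\rho'}-Y_\rho$ $(\rho'>\rho)$ are smooth. Their derivatives of order $|\alpha|\ge1$ have variance $\lesssim_\alpha\rho^{2H-2|\alpha|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The covariance of $Y_\rho$ is $\int_0^\rho\theta(h/r)r^{2H-1}dr$, and $Y_\rho(t)$ only involves the noise over $\{|y-t|<\rho\}$. This gives (i). For (ii), we have
\[
V_\rho(h)=2\int_0^\rho(\theta(0)-\theta(h/r))r^{2H-1}\,dr.
\]
Now use $\theta(h/r)=0$ for $r\le|h|/2$, and $\theta(0)-\theta(h/r)\lesssim|h|^2/r^2$ for $r>\rho$. The variances in (iii) are at most $\|\partial^\alpha\psi\|_{L^2}^2\int_\rho^\infty r^{2H-1-2|\alpha|}dr$, which is finite because $H<1$. Smoothness follows by Sobolev embedding.
\end{proof}

\subsection{The second moment}
The function $(2\pi)^{-N}P$ is the density of a rotationally invariant stable law of index $2H\in(0,2)$. It is continuous and positive, and by \cite[Theorem 2.1]{BG},
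\begin{equation}\label{eq:Ptail}
(1+|x|)^{-N-2H}\lesssim P(x)\lesssim(1+|x|)^{-N-2H}.
\end{equation}

\begin{lemma}\label{lem:second}
Let $\mu$ be a finite complex measure on $\R^N$. For $z=(\xi,\eta)\ne0$, put $L=|\eta|^{1/H}$ and $r=\max\{|\xi|,L\}$. Then
\begin{align}
\E|\muG(z)|^2&=(2\pi)^{-N}\int|\widehat\mu(\xi+Lx)|^2P(x)\,dx\label{eq:second}\\
&\lesssim\sup_{|\zeta|\ge r/2}|\widehat\mu(\zeta)|^2+\Big(\frac Lr\Big)^{2H}r^{-N}\int_{|\zeta|<r/2}|\widehat\mu(\zeta)|^2\,d\zeta .\label{eq:secondbd}
\end{align}
\end{lemma}

\begin{proof}
The identity follows from Fubini's theorem and
\[
\E e^{-i\eta\cdot(B(t)-B(s))}=e^{-|L(t-s)|^{2H}/2}=(2\pi)^{-N}\int e^{-iLx\cdot(t-s)}P(x)\,dx .
\]
For the bound, we may assume $L>0$. The region $|\xi+Lx|\ge r/2$ gives the first term. On its complement, $P(x)\lesssim(L/r)^{N+2H}$: this is trivial if $r=L$, and if $r=|\xi|$ it follows from $|x|\ge r/(2L)$ and \eqref{eq:Ptail}. The substitution $\zeta=\xi+Lx$ gives the second term.
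\end{proof}

\section{A moment comparison inequality}\label{sec:mom}

In this section $d=1$. We write $\|f\|_{(a)}^2=\int|\widehat f(\zeta)|^2(1+|\zeta|)^{2a}d\zeta$ for the Sobolev norms, and we set $m=N+1$. Fix a real function $\chi\in C_c^\infty((-1,1)^N)$ whose translates $\chi_k=\chi(\cdot-k)$ satisfy $\sum_{k\in\Z^N}\chi_k^2=1$. The Leibniz rule and bounded overlap give $\|\sum_k\chi_kf_k\|_{(m)}^2\lesssim\sum_k\|f_k\|_{(m)}^2$. By duality,
\begin{equation}\label{eq:local}
\sum_k\|\chi_k\nu\|_{(-m)}^2\lesssim\|\nu\|_{(-m)}^2 .
\end{equation}
We will also use the following consequence of Burkholder's square function inequality \cite{Bur} and Minkowski's inequality. For complex martingale differences $d_l$ and $p\ge2$,
\begin{equation}\label{eq:burk}
\Big\|\sum_ld_l\Big\|_p^2\lesssim p^2\sum_l\|d_l\|_p^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:mom}]
By \eqref{eq:second} and \eqref{eq:Ptail}, it suffices to prove that
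\begin{equation}\label{eq:goal}
\Big\|\int e^{iB}\,d\nu\Big\|_p^2\lesssim p^{N+4}\int|\widehat\nu(\zeta)|^2(1+|\zeta|)^{-N-2H}\,d\zeta .
\end{equation}
Let $I_n=\int e^{iY_{2^n}}d\nu$. By \eqref{eq:split}, $|I_n|=|\int e^{i(B-S_{2^n})}d\nu|$. Since $\Var S_{2^n}(t)\to0$ for each $t$, the norm $\|I_n\|_p$ converges to $\|\int e^{iB}d\nu\|_p$.

\smallskip\noindent{\bf Step 1: The martingale.}
Fix $n$. For integers $j\le n$, put
\[
b_j=2^{jH},\qquad Z_j=Y_{2^j}-Y_{2^{j-1}},\qquad T_j=Y_{2^n}-Y_{2^j},
\]
and let $\mathcal F_j$ be generated by the noise in $\{r>2^j\}$. Then
\[
M_j:=\E[I_n\mid\mathcal F_j]=e^{-vb_j^2/2}\int e^{iT_j}\,d\nu .
\]
We have $M_j\to I_n$ in $L^p$ as $j\to-\infty$, and $M_n=e^{-vb_n^2/2}\nu(\R^N)\to0$ as $n\to\infty$. Let $\nu_j$ be the image of $\nu$ under $t\mapsto2^{-j}t$, and let
\[
u_j(t)=e^{iT_j(2^jt)}\big(e^{iZ_j(2^jt)}-\E e^{iZ_j(0)}\big).
\]
Then
\[
M_{j-1}-M_j=\sum_{k\in\Z^N}D_{j,k},\qquad D_{j,k}=e^{-vb_{j-1}^2/2}\int\chi_k^2u_j\,d\nu_j,
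\]
and the series converges uniformly.

The field $Z_j$ is independent of $\mathcal F_j$. As $k$ runs over one residue class modulo $4\Z^N$, the restrictions of $Z_j(2^j\cdot)$ to the sets $\supp\chi_k$ are independent. So any finite family of $D_{j,k}$ with $k$ in that class, listed by decreasing $j$, is a sequence of martingale differences. Applying \eqref{eq:burk} to each of the $4^N$ classes and passing to the limit, we obtain
\begin{equation}\label{eq:sumD}
\|I_n-M_n\|_p^2\lesssim p^2\sum_{j\le n}\sum_k\|D_{j,k}\|_p^2 .
\end{equation}

\smallskip\noindent{\bf Step 2: One difference.}
By Lemma \ref{lem:layers}, the derivatives of orders $1,\dots,m$ of $T_j(2^j\cdot)$ and $Z_j(2^j\cdot)$ are centered Gaussian with variance $\lesssim b_j^2$. Their $L^q(\PP)$ norms are thus $\lesssim\sqrt q\,b_j$. The same bound holds for $e^{iZ_j}-\E e^{iZ_j}$, whose $L^q(\PP)$ norm is at most $2\|Z_j(0)\|_q$.

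For $|\alpha|\le m$, the derivative $\partial^\alpha u_j(t)$ is a finite sum of terms, each of which is, in modulus, a product of at least one and at most $m+1$ such variables. H\"older's inequality gives
\[
\|\partial^\alpha u_j(t)\|_p\lesssim p^{(m+1)/2}\,b_j(1+b_j)^m .
\]
By Minkowski's inequality, the $L^p(\PP)$ norm of $\|\chi_ku_j\|_{(m)}$ obeys the same bound. Since $|\int\chi_k^2u_j\,d\nu_j|\lesssim\|\chi_ku_j\|_{(m)}\|\chi_k\nu_j\|_{(-m)}$, we deduce from \eqref{eq:local} that
\[
\sum_k\|D_{j,k}\|_p^2\lesssim p^{m+1}e^{-cb_j^2}\,b_j^2\;2^{jN}\int\frac{|\widehat\nu(\zeta)|^2}{(1+2^j|\zeta|)^{2m}}\,d\zeta .
\]
Here the factor $(1+b_j)^{2m}$ has been absorbed into the exponential.

\smallskip\noindent{\bf Step 3: Summing the scales.}
Because $2m>N+2H$,
\[
\sum_{j\in\Z}e^{-c2^{2jH}}\frac{2^{j(N+2H)}}{(1+2^j|\zeta|)^{2m}}\lesssim(1+|\zeta|)^{-N-2H}.
\]
Indeed, the terms with $j\ge0$ add up to $O((1+|\zeta|)^{-2m})$. The terms with $j<0$ decay geometrically on both sides of $2^j\approx(1+|\zeta|)^{-1}$. Inserting this into \eqref{eq:sumD} and letting $n\to\infty$ proves \eqref{eq:goal}.
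\end{proof}

\section{The graph over a Borel set}\label{sec:dim}

We return to general $d$. The field $\eta\cdot B(t)$ has the law of $-B_1(Lt)$, where $L=|\eta|^{1/H}$. Applying Theorem \ref{th:mom} to the image of $e^{-i\xi\cdot t}d\mu(t)$ under $t\mapsto Lt$ gives
\begin{equation}\label{eq:rev}
\|\muG(z)\|_p\lesssim p^{2+N/2}\|\muG(z)\|_2\qquad(z\in\R^{N+d},\ p\ge2).
\end{equation}
For $|z|\ge2$, the quantity $r$ of Lemma \ref{lem:second} satisfies $r\gtrsim|z|$. Hence, if $|\widehat\mu(\xi)|\lesssim|\xi|^{-s/2}$ with $0<s\le N$, then \eqref{eq:secondbd} and \eqref{eq:rev} yield
\begin{equation}\label{eq:Lp}
\|\muG(z)\|_p\lesssim p^{2+N/2}|z|^{-s/2}\sqrt{\log|z|}\qquad(|z|\ge2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:dim}]
Choose a $2^{-jN}$-net of the shell $2^j\le|z|\le2^{j+1}$ with $O(2^{j(N+1)(N+d)})$ points, and let $p=2(N+1)(N+d)j$. At each point of the net, $|\muG(z)|$ exceeds $e\|\muG(z)\|_p$ with probability at most $e^{-p}$. By \eqref{eq:Lp} and the Borel--Cantelli lemma, \eqref{eq:polylog} holds almost surely on the nets. Since $\mu_\G$ has compact support, $\muG$ is Lipschitz, and \eqref{eq:polylog} follows for all $z$.

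Let $0<s<\Fdim E$, and take a probability measure on $E$ with decay $|\xi|^{-s/2}$. Multiplying it by a suitable nonnegative function in $C_c^\infty$ preserves this decay, so we may assume it has compact support. Its lift is carried by $\G(E)$, and \eqref{eq:polylog} gives $\Fdim\G(E)\ge s$ almost surely. Let $s\uparrow\Fdim E$ along a sequence.

The opposite inequality is deterministic. Suppose that $\sigma$ is a probability measure on $\G(E)$ with $|\widehat\sigma(z)|\lesssim(1+|z|)^{-\beta/2}$. Then $\sigma=\mu_\G$, where $\mu$ is the projection of $\sigma$ to $E$, and $\widehat\mu(\xi)=\widehat\sigma(\xi,0)$. Thus $\min\{\beta,N\}\le\Fdim E$.

It remains to see that $\beta\le N$. This is known (\cite{FOS}, \cite[Theorem 6.10]{Mat}), but here is a short argument. If $\beta>N$, then $\mu$ has a density $g\in L^2$, and Plancherel's theorem gives, for every $\eta$,
\[
(2\pi)^N\|g\|_{L^2}^2=(2\pi)^N\|ge^{-i\eta\cdot B}\|_{L^2}^2=\int|\widehat\sigma(\xi,\eta)|^2\,d\xi\lesssim(1+|\eta|)^{N-\beta}.
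\]
Letting $|\eta|\to\infty$ gives $g=0$, a contradiction.
\end{proof}

\section{Covariance estimates at a fixed scale}\label{sec:var}

\subsection{Blocks}\label{ss:blocks}
The following notation is used in the rest of the paper. For large $R$, put
\[
\rho=R^{-9/10},\qquad \ell=R^{-4/5},\qquad S=S_\rho,\quad Y=Y_\rho,\quad V=V_\rho,
\]
and
\[
x_t=\big(t,S(t)+Y(t)\big)=(t,B(t))+(0,Y(0)).
\]
Thus $|\int e^{-iz\cdot x_t}d\mu(t)|=|\muG(z)|$ for every measure $\mu$. We write $\E'$, $\PP'$ and $\Var'$ for expectation, probability and variance conditional on $S$. A quantity is \emph{negligible} if it is $O(R^{-A})$ for every $A$. For example,
\begin{equation}\label{eq:mean}
|\E'e^{-iz\cdot x_t}|=e^{-v|\eta|^2\rho^{2H}/2}\quad\text{is negligible if }|\eta|\ge R^{19H/20}.
\end{equation}

Cut each coordinate axis into intervals whose lengths are alternately $\ell$ and $2\rho$. Their products are boxes, which fall into $2^N$ \emph{types} according to which sides are long. Boxes of the same type are at distance at least $2\rho$ from each other, so the restrictions of $Y$ to them are independent. We call the cubes of side $\ell$ \emph{blocks}, and denote their union by $U_0$. Within a fixed bounded set, the complement of $U_0$ has measure $O(\rho/\ell)=O(R^{-1/10})$.

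\subsection{Conditional covariances}
Let $\varphi\neq0$ be as in Theorem \ref{th:rate}. We may assume $\delta<1$. Plancherel's theorem gives $\|\varphi(\cdot+h)-\varphi\|_{L^2}\lesssim|h|^\delta$, and so
\begin{equation}\label{eq:modulus}
\|\varphi(\cdot+h)-\varphi\|_{L^1}\lesssim|h|^\delta .
\end{equation}
If $U$ is the union of all boxes of one type, define
\[
F_U(z)=\int_U\varphi(t)e^{-iz\cdot x_t}\,dt,\qquad \Psi_U(w)=\E'\int_U\varphi(t)^2e^{-iw\cdot x_t}\,dt .
\]
Then $|\muG|=|\sum_UF_U|$.

Fix a small $\eps>0$. Implicit constants may depend on $\eps$, except in expressions $O(\eps)$. Let $\Omega_R$ be the event that $|\nabla S|\le\rho^{H-1}R^\eps$ on the unit neighborhood of $\supp\varphi$. By Lemma \ref{lem:layers}(iii) and Sobolev embedding, the supremum of $|\nabla S|$ over a cube of side $\rho$ has $L^p(\PP)$ norm $\lesssim_p\rho^{H-1}$ for every $p$. Hence $\PP(\Omega_R^c)$ is negligible.

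\begin{lemma}\label{lem:cov}
Let $c_1=\min\{1-H,\delta\}/20$, and let $\eps$ be small enough. Suppose that $z=(\xi,\eta)$ and $z'=(\xi',\eta')$ satisfy
\[
|\eta|,|\eta'|\le R^{H(1+\eps)},\qquad \eta\cdot\eta'=L^{2H}\quad\text{with }L\ge R^{1-\eps}.
\]
Then $\E'F_U(z)$ and $\E'[F_U(z)F_U(z')]$ are negligible, and on $\Omega_R$,
\[
\E'\big[F_U(z)\overline{F_U(z')}\big]=L^{-N}P(\xi/L)\,\Psi_U(z-z')+O(R^{-N-c_1}).
\]
\end{lemma}

\begin{proof}
The hypotheses imply $|\eta|\ge R^{H(1-3\eps)}$, so \eqref{eq:mean} applies to $\E'F_U(z)$. Since $\eta\cdot\eta'>0$ and $Y$ has nonnegative covariance, $\Var(\eta\cdot Y(t)+\eta'\cdot Y(s))\ge v|\eta|^2\rho^{2H}$. This settles $\E'[F_U(z)F_U(z')]$.

Next,
\[
\Var\big(\eta\cdot Y(s+h)-\eta'\cdot Y(s)\big)=v|\eta-\eta'|^2\rho^{2H}+L^{2H}V(h).
\]
Writing $\varphi_U=\varphi\mathbf 1_U$, we find that $\E'[F_U(z)\overline{F_U(z')}]$ equals
\[
\iint\varphi_U(s+h)\varphi_U(s)\,\E'\big[e^{-i(z-z')\cdot x_s}\big]\,e^{-i\xi\cdot h}\,e^{-i\eta\cdot(S(s+h)-S(s))}\,e^{-L^{2H}V(h)/2}\,ds\,dh .
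\]
Let $h_0=R^{-1+2\eps}$. By Lemma \ref{lem:layers}(ii), the region $|h|>h_0$ contributes a negligible amount. For $|h|\le h_0$ and $s\in\supp\varphi$, the definition of $\Omega_R$, Lemma \ref{lem:layers}(ii) and \eqref{eq:modulus} give, respectively,
\begin{align*}
|\eta\cdot(S(s+h)-S(s))|&\lesssim R^{-(1-H)/10+4\eps},\\
\big|L^{2H}V(h)-|Lh|^{2H}\big|&\lesssim R^{-(1-H)/5+6\eps},\\
\|\varphi_U(\cdot+h)-\varphi_U\|_{L^1}&\lesssim h_0^\delta+h_0/\ell .
\end{align*}
The region $|h|\le h_0$ has volume $O(R^{-N+2N\eps})$. So, up to an error $O(R^{-N-c_1})$, the integral equals
\[
\Psi_U(z-z')\int_{|h|\le h_0}e^{-i\xi\cdot h-|Lh|^{2H}/2}\,dh.
\]
The last integral differs from $L^{-N}P(\xi/L)$ by a negligible amount.
\end{proof}

\section{Proof of Theorem \ref{th:rate}}\label{sec:rate}

Put $C_*=\|\varphi\|_{L^2}\sqrt{(N+Hd)\Lambda}$. We call $z$ \emph{critical} if
\[
R/2\le|z|\le3R\qquad\text{and}\qquad R^{1-\eps}\le|\eta|^{1/H}\le R^{1+\eps}.
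\]
Since $H<1$ and $\eps$ is small, critical frequencies satisfy $|\xi|=(1+o(1))|z|$.

\begin{lemma}\label{lem:tail}
Fix $a>0$. Uniformly over critical $z$:
\begin{enumerate}
\item[(i)] $\PP(|F_U(z)|>R^{-N/2})$ is negligible if $U\ne U_0$;
\item[(ii)] $\PP\big(|F_{U_0}(z)|>(1+\eps)a|z|^{-N/2}\sqrt{\log R}\,\big)\le R^{-a^2/(\Lambda\|\varphi\|_{L^2}^2)+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many angles $\omega$ so that $|w|\le(1+\eps)\max_\omega\re(e^{i\omega}w)$ for all complex $w$. Given $S$, the variable $\re(e^{i\omega}F_U(z))$ is a sum of independent terms, one for each box, and each term is $O(\ell^N)$. By Lemma \ref{lem:cov}, its conditional mean is negligible, and on $\Omega_R$ its conditional variance is at most
\[
s_U^2=\tfrac12\Lambda|\xi|^{-N}\int_U\varphi^2+O(R^{-N-c_1}).
\]
Bernstein's inequality bounds the conditional probability of a deviation $y>0$ by $\exp(-y^2/(2s_U^2+C\ell^Ny))$. If $U\ne U_0$, then $s_U^2\lesssim R^{-N-c_1}$, and we take $y=\frac12R^{-N/2}$. If $U=U_0$, we take $y=(a-o(1))|z|^{-N/2}\sqrt{\log R}$. In both cases $\ell^Ny\lesssim R^{-N-c_1}$, and the two claims follow.
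\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}, upper bound]
Let $R=2^j$, and consider the points of the lattice $R^{-\eps}\Z^{N+d}$ with $R/2\le|z|\le3R$. If such a point is not critical, then \eqref{eq:secondbd} gives
\[
\E|\muG(z)|^2\lesssim R^{-N-2\delta}+R^{-N-2H\eps}+R^{-N-N\eps}.
\]
By \eqref{eq:rev} with large $p$, the probability that $|\muG(z)|>R^{-N/2}$ is negligible.

There are $O(R^{N+Hd+\eps(N+2d)})$ critical lattice points. To these we apply Lemma \ref{lem:tail} with
\[
a^2=\Lambda\|\varphi\|_{L^2}^2\big(N+Hd+\eps(N+2d+1)\big).
\]
The Borel--Cantelli lemma shows that almost surely, for large $j$, all our lattice points satisfy
\begin{equation}\label{eq:upper}
|\muG(z)|\le(C_*+O(\eps))|z|^{-N/2}\sqrt{\log|z|}.
\end{equation}

Since $\mu_\G$ has compact support, each first derivative of $\muG$ is the convolution of $\muG$ with a (random) Schwartz function. So \eqref{eq:polylog} gives $|\nabla\muG(z)|\lesssim|z|^{-N/2}(\log|z|)^{(N+5)/2}$. The mesh of the lattice is $R^{-\eps}$, and therefore \eqref{eq:upper} extends to all large $z$. Now let $\eps\to0$.
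\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}, lower bound]
Let $\zeta_*\ne0$ attain the maximum in \eqref{eq:P}, and let $L_0=R/|\zeta_*|$. With $e_1$ a unit vector of $\R^d$, define
\[
\mathcal Z=(L_0\zeta_*,L_0^He_1)+\big\{(\xi,\eta)\in R^\eps\Z^{N+d}:|\xi|\le R^{1-\eps},\ |\eta|\le R^{H-\eps}\big\}.
\]
The cardinality $n$ of $\mathcal Z$ is comparable to $R^{N+Hd-2\eps(N+d)}$. Its points are critical and satisfy $|z|=(1+o(1))R$. Lemma \ref{lem:cov} applies to every pair $z,z'\in\mathcal Z$, with
\[
L^{-N}P(\xi/L)=(1+o(1))\Lambda R^{-N}.
\]

\smallskip\noindent{\bf Step 1: Decorrelation.}
The function $\varphi^2$ also satisfies \eqref{eq:modulus}, so its Fourier transform is $O(|\xi|^{-\delta})$. By \eqref{eq:Lp} and Jensen's inequality, for $|w|\ge R^\eps$ and every $p$,
\[
\Big\|\E'\int\varphi(t)^2e^{-iw\cdot x_t}\,dt\Big\|_p\lesssim_pR^{-\eps\delta/3}.
\]
Restricting the integral to $U_0$ changes it by $O(R^{-1/10})$. Hence there is an $S$-measurable event $\Omega_R'\subset\Omega_R$, whose complement has negligible probability, on which $\Psi_{U_0}(z-z')=o(1)$ uniformly over distinct $z,z'\in\mathcal Z$. Put
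\[
X_z=\frac{\re F_{U_0}(z)-\E'\re F_{U_0}(z)}{s_R},\qquad s_R^2=\tfrac12\Lambda\|\varphi\|_{L^2}^2R^{-N}.
\]
By Lemma \ref{lem:cov}, on $\Omega_R'$ each entry of the conditional covariance matrix of $X=(X_z)_{z\in\mathcal Z}$ is within $o(1)$ of the corresponding entry of the identity matrix.

\smallskip\noindent{\bf Step 2: Gaussian comparison.}
We work conditionally on $S$, on the event $\Omega_R'$. The vector $X$ is a sum of $O(\ell^{-N})$ independent centered vectors, one for each block, with entries of size $O(b)$, where $b=R^{N/2}\ell^N$. Replace each of them by an independent centered Gaussian vector with the same covariance, and call the resulting sum $G$.

We compare the two maxima by Lindeberg's method, as in \cite{Cha,CCK}. Let $\beta=\log n$ and $\Theta(y)=\beta^{-1}\log\sum_ze^{\beta y_z}$, so that $\max y\le\Theta(y)\le\max y+1$. Let $\phi:\R\to[0,1]$ be a fixed smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For any $u\in\R$, the absolute values of all third partial derivatives of $\phi(\Theta(y)-u)$ add up to $O(\beta^2)$. The sup norm of each Gaussian summand has third moment $O(b^3\beta^{3/2})$. Exchanging the summands one at a time and using Taylor's formula, we get
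\[
\PP'(\max X\le u)\le\PP'(\max G\le u+2)+O(\ell^{-N}b^3\beta^{7/2}),
\]
where $\ell^{-N}b^3=R^{-N/10}$.

For large $R$, the coordinates of $G$ have variances $1+o(1)$ and correlations at most $\eps^2$. By Slepian's inequality, the maximum of the standardized coordinates stochastically dominates $\sqrt{1-\eps^2}\max_zg_z+\eps g$, where $g$ and the $g_z$ are independent standard normal variables. Outside an event of probability $O(1/n)$, we have $\max_zg_z\ge(1-\eps)\sqrt{2\log n}$ and $g\ge-\sqrt{2\log n}$. Consequently,
\[
\PP\big(\max X\le(1-5\eps)\sqrt{2\log n}\,\big)\lesssim R^{-c}.
\]

\smallskip\noindent{\bf Step 3: Conclusion.}
By Lemma \ref{lem:tail}(i), the other types of boxes contribute at most $2^NR^{-N/2}$ at each point of $\mathcal Z$, except on an event of negligible probability. Thus, with probability $1-O(R^{-c})$,
\[
\max_{z\in\mathcal Z}|\muG(z)|\ge(C_*-O(\eps))R^{-N/2}\sqrt{\log R}.
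\]
By the Borel--Cantelli lemma, this holds almost surely for $R=R_j=(1+\eps)^j$ and all large $j$. If $R_{j-1}\le R\le R_j$ and $j$ is large, then the set $\mathcal Z$ built for $R_{j+1}$ lies in $\{|z|\ge R\}$. Hence the lower limit in Theorem \ref{th:rate} is at least $C_*-O(\eps)$. Let $\eps\to0$.
\end{proof}

\section{A random Riesz product}\label{sec:riesz}

We keep the notation of Section \ref{ss:blocks}, with $R=2^j$ and $j$ large. Let $D=[-1,2]^N$, and let $\mathcal Q$ be the family of blocks meeting $[-2,3]^N$. Fix an even probability density $k\in C_c^\infty(\R^{N+d})$ supported in $\{1\le|\xi|\le2,\ 1\le|\eta|\le2\}$. Put
\begin{gather*}
K(x)=\int k(z)e^{iz\cdot x}\,dz,\qquad k_R(\xi,\eta)=R^{-N-Hd}k(\xi/R,\eta/R^H),\\
K_R(t,y)=K(Rt,R^Hy)=\int k_R(z)e^{iz\cdot(t,y)}\,dz .
\end{gather*}
The function $K$ is real, even and Schwartz.

\subsection{The construction}
For $z\in\supp k_R$ and $Q\in\mathcal Q$, let
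\[
a_Q(z)=R^{N/2}\int_Q\big(\cos(z\cdot x_s)-\E'\cos(z\cdot x_s)\big)\,ds .
\]
Given $S$, the functions $a_Q$ are independent and centered, and $|a_Q|\le2R^{-3N/10}$. By Lemma \ref{lem:layers}(ii),
\[
\sum_Q\E'a_Q(z)^2\le R^N\sum_Q\int_Q\int_Qe^{-R^{2H}V(t-s)/2}\,dt\,ds\le C_1,
\]
with $C_1$ independent of $R$. Set
\[
\tau=H/20,\qquad\gamma=\tau/C_1,\qquad\lambda=\sqrt{\gamma\log R},
\]
and define
\[
\Gamma(z)=\prod_{Q\in\mathcal Q}\big(1+\lambda a_Q(z)\big),\qquad f(x)=\int k_R(z)\Gamma(z)e^{iz\cdot x}\,dz .
\]
For large $R$, the function $\Gamma$ is positive and even, so $f$ is real. Moreover,
\begin{equation}\label{eq:Gamma}
\E'\Gamma(z)=1,\qquad\E'\Gamma(z)^2\le e^{C_1\lambda^2}=R^\tau,\qquad\E'f=K_R .
\end{equation}

Deleting some factors from $\Gamma$ amounts to taking a conditional expectation, given $S$ and the values of $Y$ on the remaining blocks. We also note that multiplying the Fourier transform of a function $h$ by $R^{N/2}\int_Q\cos(z\cdot x_s)\,ds$ turns $h$ into
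\[
A_Qh(x)=\frac{R^{N/2}}2\int_Q\big(h(x+x_s)+h(x-x_s)\big)\,ds .
\]

\begin{lemma}\label{lem:f}
We have $\E'\|f\|_{L^2(\R^{N+d})}^2\lesssim R^{-N-Hd+\tau}$. Furthermore, for every $x\in\R^{N+d}$,
\[
\Var'f(x)\lesssim\lambda^2\ell^NR^\tau .
\]
\end{lemma}

\begin{proof}
The first bound follows from Plancherel's theorem and \eqref{eq:Gamma}. Let $f^*(t)=\sup_y|f(t,y)|$. The Cauchy--Schwarz inequality in $\eta$ and Plancherel's theorem in $\xi$ give
\[
\E'\int f^*(t)^2\,dt\lesssim R^{Hd}\int k_R^2\,\E'\Gamma^2\,dz\lesssim R^{-N+\tau}.
\]
Let $f^Q$ be obtained from $f$ by deleting the factor indexed by $Q$. Then $f(x)-f^Q(x)$ is $\lambda A_Qf^Q(x)$ minus its conditional expectation given $S$ and the other blocks. Write $x=(t,y)$. The Efron--Stein inequality, followed by the Cauchy--Schwarz and Jensen inequalities, gives
\begin{align*}
\Var'f(x)&\le\sum_Q\E'|f(x)-f^Q(x)|^2\le\lambda^2\sum_Q\E'|A_Qf^Q(x)|^2\\
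&\le\lambda^2R^N\ell^N\sum_Q\int_Q\E'\big[f^*(t+s)^2+f^*(t-s)^2\big]\,ds\lesssim\lambda^2\ell^NR^\tau .\qedhere
\end{align*}
\end{proof}

\subsection{The values of $f$ on the graph}
Define
\[
\Phi_j(t)=\int_{\R^N}K\Big(u,\;2^{jH}\big(B(t+2^{-j}u)-B(t)\big)\Big)\,du=R^N\int_{\R^N}K_R(x_s-x_t)\,ds .
\]
This is bounded by a deterministic constant, since $K$ is Schwartz.

\begin{proposition}\label{prop:graph}
Let $h_j(t)=2\lambda^{-1}R^{N/2}f(x_t)$. Then
\[
\E\int_D|h_j(t)-\Phi_j(t)|^2\,dt\lesssim R^{-H/20}.
\]
\end{proposition}

\begin{proof}
For $t\in D$, let $\mathcal N(t)$ be the set of blocks at distance less than $2\rho$ from $t$. There are at most $3^N$ of them. Let $\Gamma^t$ and $f^t$ be obtained by deleting the corresponding factors. Given $S$, these functions are independent of $Y(t)$ and of the restrictions of $Y$ to the blocks in $\mathcal N(t)$. We have
\[
\Gamma=\Gamma^t\Big(1+\lambda\sum_{Q\in\mathcal N(t)}a_Q+O(\lambda^2R^{-3N/5})\Big),
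\]
and the centering term in $a_Q$ is negligible by \eqref{eq:mean}. Therefore
\begin{align*}
f(x_t)={}&\lambda\sum_{Q\in\mathcal N(t)}A_QK_R(x_t)+f^t(x_t)+\lambda\sum_{Q\in\mathcal N(t)}A_Q(f^t-K_R)(x_t)\\
&+O\Big(\lambda^2R^{-3N/5}\int k_R\Gamma^t\,dz\Big).
\end{align*}
Call these four terms $\mathrm I(t),\dots,\mathrm{IV}(t)$.

\smallskip\noindent{\bf The main term.}
We have $|K_R(u,y)|\lesssim_A(1+R|u|)^{-A}$ for every $A$. In particular, $|\mathrm I(t)|\lesssim\lambda R^{-N/2}$ for all $t$. Suppose that $t$ lies in a block $Q$, at distance more than $\rho$ from its boundary, and that $|t|\ge N\ell$. Then $\mathcal N(t)=\{Q\}$. The term $K_R(x_t+x_s)$ is negligible for $s\in Q$, and the integral of $K_R(x_t-x_s)$ over $s\notin Q$ is negligible because $R\rho=R^{1/10}$. So $\mathrm I(t)-\frac12\lambda R^{-N/2}\Phi_j(t)$ is negligible for such $t$. The remaining $t\in D$ form a set of measure $O(R^{-1/10})$. Hence
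\[
\int_D\big|\mathrm I(t)-\tfrac12\lambda R^{-N/2}\Phi_j(t)\big|^2\,dt\lesssim\lambda^2R^{-N-1/10}.
\]

\smallskip\noindent{\bf The second term.}
The vector $Y(t)$ has density $O(\rho^{-Hd})$ on $\R^d$, and it is conditionally independent of $f^t$. By Jensen's inequality,
\[
\E'|f^t(x_t)|^2\lesssim\rho^{-Hd}\int\E'|f^t(t,y)|^2\,dy\le\rho^{-Hd}\int\E'|f(t,y)|^2\,dy .
\]
Integrating in $t$ and applying Lemma \ref{lem:f}, we get
\[
\E\int_D|\mathrm{II}(t)|^2\,dt\lesssim(R\rho)^{-Hd}R^{-N+\tau}\le R^{-N-H/20}.
\]

\smallskip\noindent{\bf The last two terms.}
For each fixed $x$, Jensen's inequality and \eqref{eq:Gamma} give $\E'|f^t(x)-K_R(x)|^2\le\Var'f(x)$. For $s\in Q\in\mathcal N(t)$, the points $x_t\pm x_s$ are conditionally independent of $f^t$. So Lemma \ref{lem:f} yields
\[
\E|\mathrm{III}(t)|^2\lesssim\lambda^2R^N\ell^{2N}\cdot\lambda^2\ell^NR^\tau=\lambda^4R^{-7N/5+\tau}.
\]
Finally, $\E|\mathrm{IV}(t)|^2\lesssim\lambda^4R^{-6N/5+\tau}$ by \eqref{eq:Gamma}.

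All four bounds are $O(\lambda^2R^{-N-H/20})$, which proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{th:opt}}\label{sec:opt}

The function $\Phi_j$ need not be positive, and a measure could concentrate where it is negative. Averaging over scales removes this difficulty. By self-similarity and stationarity of the increments,
\[
\E\Phi_j(t)=m_0:=\int k(z)\,|\eta|^{-N/H}P\big(\xi/|\eta|^{1/H}\big)\,dz>0 .
\]
Put $\overline\Phi_n=\frac1n\sum_{n\le j<2n}\Phi_j$.

\begin{lemma}\label{lem:conc}
For all $t$ and $n$, we have $\PP(\overline\Phi_n(t)<m_0/2)\le2e^{-cn}$.
\end{lemma}

\begin{proof}
We use Gaussian concentration in the following form \cite[Section 4.5]{Bog}. If a measurable functional of a Gaussian process is $\kappa$-Lipschitz along the Cameron--Martin space, then it deviates from its mean by more than $a$ with probability at most $2e^{-a^2/(2\kappa^2)}$.

A Cameron--Martin shift of $B$ has the form $h(t)=\iint(g_t-g_0)w\,dy\,dr$, where $w$ is $\R^d$-valued and $\|w\|_{L^2}$ is the norm of the shift. Let $w_q$ be the $L^2$ norm of $w$ on $\{2^{q-1}<r\le2^q\}$. By the Cauchy--Schwarz inequality,
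\[
|h(t+u)-h(t)|\lesssim\sum_{q\in\Z}w_q2^{qH}\min\{1,2^{-q}|u|\}.
\]
With $c_2=\min\{H,1-H\}$, it follows that
\[
2^{jH}|h(t+2^{-j}u)-h(t)|\lesssim(1+|u|)\sum_qw_q2^{-c_2|q+j|}.
\]
Since $K$ is Schwartz, the shift changes $\Phi_j(t)$ by $O(\sum_qw_q2^{-c_2|q+j|})$. By Young's inequality, these changes have $\ell^2$ norm $O(\|w\|_{L^2})$ in the variable $j$. So the shift changes $\overline\Phi_n(t)$ by $O(n^{-1/2}\|w\|_{L^2})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:opt}]
Write $f_j$ for the function $f$ at scale $R=2^j$. By Lemma \ref{lem:f}, Proposition \ref{prop:graph}, Lemma \ref{lem:conc} and the Borel--Cantelli lemma, the following hold almost surely, together with the H\"older continuity of $B$ of order $H/2$ on $D$:
\begin{enumerate}
\item[(a)] $f_j(0)=\int k_R\Gamma\,dz\to1$ as $j\to\infty$;
\item[(b)] $\|h_j-\Phi_j\|_{L^2(D)}\le2^{-jH/80}$ for all large $j$;
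\item[(c)] the set $\{t\in D:\overline\Phi_n(t)<m_0/2\}$ has measure at most $e^{-cn}$ for all large $n$.
\end{enumerate}
Fix such an outcome. The rest of the argument is deterministic.

Let $\sigma$ be a probability measure on $\G([0,1]^N)$, and let $\mu$ be its projection to $[0,1]^N$, so that $\sigma=\mu_\G$. Let $A$ be the upper limit in the theorem. We may assume $A<\infty$. Since $k_R\Gamma$ is nonnegative and supported in $\{R\le|z|\le4R\}$, property (a) gives
\[
\Big|\int f_j(x_t)\,d\mu(t)\Big|\le\int k_R\Gamma\,|\widehat\sigma|\,dz\le(A+o(1))R^{-N/2}\sqrt{\log R}.
\]
In other words,
\begin{equation}\label{eq:dual}
\Big|\int h_j\,d\mu\Big|\le2A\gamma^{-1/2}+o(1).
\end{equation}

Fix $J>2(N+2)/H$ and a smooth probability density $\vartheta$ supported in the unit ball of $\R^N$. Let $g_n$ be the convolution of $\mu$ with $2^{JnN}\vartheta(2^{Jn}\cdot)$. This is a probability density supported in $D$. Because $|\widehat\mu(\xi)|^2=|\widehat\sigma(\xi,0)|^2\lesssim|\xi|^{-N}\log|\xi|$ for $|\xi|\ge2$, Plancherel's theorem gives
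\[
\|g_n\|_{L^2}\lesssim n .
\]
Also $|\nabla f_j|\le4Rf_j(0)$, so $|h_j(t)-h_j(s)|\lesssim R^{N/2+1}|t-s|^{H/2}$ on $D$. By the choice of $J$, we have
\[
\int h_j\,d\mu=\int h_jg_n\,dt+o(1)\qquad\text{uniformly for }n\le j<2n .
\]
By (b) and the Cauchy--Schwarz inequality, we may replace $h_j$ by $\Phi_j$ in the last integral, at a cost of $O(n2^{-nH/80})$. We now average \eqref{eq:dual} over $n\le j<2n$. Using (c) and the boundedness of $\overline\Phi_n$, we obtain
\[
2A\gamma^{-1/2}+o(1)\ge\int\overline\Phi_n\,g_n\,dt\ge\frac{m_0}2-O\big(\|g_n\|_{L^2}\,e^{-cn/2}\big).
\]
Letting $n\to\infty$ gives $A\ge c_0:=m_0\sqrt\gamma/4$.
\end{proof}

\begin{rem}
By stationarity of the increments, Theorem \ref{th:opt} holds almost surely over all rational translates of $[0,1]^N$ at once. The property $\widehat\sigma(z)=o(|z|^{-N/2}\sqrt{\log|z|})$ is preserved when $\sigma$ is multiplied by a function in $C_c^\infty(\R^{N+d})$. So almost surely no probability measure on the entire graph $\G(\R^N)$ has this property.
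\end{rem}

\end{document}
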